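\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]
\newtheorem{theorem}{Theorem}
\newcommand{\im}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}
{\Large\bf Controlled Keldysh mean field theory}\\[2pt]
{\Large\bf for interacting bosons with static and dynamic disorder}\\[2pt]
{\Large\bf (Expansion to all orders with volume independent error bounds)}\\[6pt]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\bf Keywords:} disordered Bose gas, Keldysh time contour, pair condensates, $n$-orbital model, $1/n$ expansion, continued fractions.\\
{\bf PACS} 03.75.Kk, 03.75.Nt, 05.30.Jp

\begin{abstract}
We study trapped lattice bosons with a contact repulsion in a static (I) or a white-noise dynamic (II) random potential, with sources for a condensate and for pairs. Mieck obtained mean field equations for these systems from the first variation of an ensemble averaged Keldysh action, without a small parameter or an error estimate. We regard the system as the member $n=1$ of a family with $n$ orbitals per site. We prove that the averaged condensate wavefunction and the normal and anomalous two-time Green functions have an asymptotic expansion to all orders in $1/n$, whose leading term solves these equations. The bounds hold on every finite time interval, for every strength of interaction and disorder, and uniformly in the number of sites. The rate $1/n$ is optimal. The equations have a unique global solution, and a saturated continued fraction reaches it with an error $C^{\ell+1}/\ell!$ after $\ell$ steps. At $n=1$ the original equations are already in error at first order in the couplings. We determine the only weights of the decoupling channels for which the error is of second order. All results also hold for the equations with these weights.
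\end{abstract}

\tableofcontents

\section{Introduction}\label{s1}

A Bose-Einstein condensate in a random potential is depleted by the disorder and by the repulsion of the atoms, and the repulsion also generates pair condensates. Mieck \cite{Mieck} treated these effects together on the Keldysh contour \cite{Kel}, for static disorder (model I) and for disorder which is white in time (model II). His main result is a closed saddle point equation for a Nambu-doubled self-energy, to be solved by a continued fraction. The relation of the saddle point to the true time development is not estimated there. Convergence of the continued fraction is asserted without proof, and higher orders are only mentioned as a possibility.

In this article we derive the equations from the many-body dynamics. Following Wegner \cite{Weg}, we give each site $n$ orbitals, in such a way that $n=1$ is the lattice model of \cite{Mieck}. For the exact averaged two-time Green function $F^{[n]}$ we prove, for all $N\geq0$ and $n\geq1$,
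\begin{equation}\label{main}
\max_{x,y}\ \sup_{0\leq t,s\leq T}\Big|F^{[n]}_{xy}(t,s)-F_{xy}(t,s)-\sum_{l=1}^{N}n^{-l}F^{(l)}_{xy}(t,s)\Big|\leq\frac{C_{N,T}}{n^{N+1}}\;.
\end{equation}
Here $F$ is the mean field solution and $C_{N,T}$ does not depend on the volume. No coupling has to be small. For the single orbital model itself we correct the coefficients of the equations, which lowers their error from first to second order in the couplings.

Related self-consistent theories are the replica Hartree-Fock theory of dirty bosons \cite{GP,KP}, the effective theory of nonlinear waves in random media \cite{SF}, and the large-$N$ Keldysh equations of field theories and quantum glasses \cite{Coop,CL}. They come without error bounds. Rigorous results cover separate parts of the problem. The orbital model without interaction is solved at $n=\infty$ \cite{KhP,NS}, and convergent iterations are known for its stationary Dyson equation \cite{HRS}. Closed two-time equations have been proved for classical spherical spin glasses \cite{BDG}. For clean mean field systems there are expansions to all orders \cite{PP,BPPS}, and a derivation of Hartree-Fock-Bogoliubov equations with volume dependent errors \cite{CH}. Volume independent bounds are known at leading order for the clean Bose-Hubbard model in high dimension \cite{FPP}. The closest results for disordered bosons are \cite{DJZ,Mack}. They derive the Hartree equation of a completely condensed gas in a given realization of spatial white noise. They work in the continuum, which we do not, but they give no closed equation for ensemble averages. To our knowledge, even the case $N=0$ of (\ref{main}) has not been proved before.

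We borrow Wigner's index counting \cite{AGZ}, the idea of expanding a hierarchy of fluctuations \cite{PP}, and the combination of a particle number cutoff with propagated moments \cite{FPP}. The obstacle in our case is that a realization of the disorder destroys the permutation symmetry of the orbitals. We replace this symmetry by a class of bilinear observables which are dressed with the on-site unitary propagators of the disorder. This class is closed under the mean field flow and under commutation with the local densities. Since the dressing is unitary, the size of the random potential never enters the operator estimates.

Section \ref{s2} defines the models and the mean field equations. Section \ref{s3} performs the ensemble average for a prescribed self-energy of the interaction and solves the equations. Section \ref{s4} proves (\ref{main}) and treats the case $n=1$. Each theorem is stated at the end of its derivation. Section \ref{s5} summarizes the results and their limits.

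\section{Disordered bosons with $n$ orbitals on the time contour}\label{s2}

\subsection{Hamilton operators and initial states for zero and finite temperatures}\label{s21}

We put $\hbar=1$, absorb the lattice spacing into the parameters, and consider times $0\leq t\leq T$ with arbitrary $T$. The Bose operators $\psi_{x\alpha}$ carry a site $x$ of a finite lattice $\Lambda$ of any dimension and an orbital $\alpha=1,\ldots,n$. With the collective operators
\begin{equation}\label{coll}
\hat\rho_x=\frac1n\sum_\alpha\psi^\dagger_{x\alpha}\psi_{x\alpha},\qquad
\hat m_x=\frac1n\sum_\alpha\psi_{x\alpha}\psi_{x\alpha},\qquad
\hat\phi_x=\frac1n\sum_\alpha\psi_{x\alpha}
\end{equation}
the Hamilton operator is
\begin{align}
H(t)={}&H_1(t)+n\sum_x\Big(j_x(t)\,\hat\phi_x^\dagger+\tfrac12f_x(t)\,\hat m_x^\dagger+\text{h.c.}\Big)\nonumber\\
&+nV_0\sum_x\Big(g_1\big(\hat\rho_x^2-\tfrac1n\hat\rho_x\big)+g_2\,\hat m_x^\dagger\hat m_x+g_3\,\hat\phi_x^\dagger\hat\phi_x^\dagger\hat\phi_x\hat\phi_x\Big),\label{H}\\
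H_1(t)={}&\sum_{x,y,\alpha}h_{xy}\,\psi^\dagger_{x\alpha}\psi_{y\alpha}+\sum_{x,\alpha,\beta}W_x^{\alpha\beta}(t)\,\psi^\dagger_{x\alpha}\psi_{x\beta}\;.
\end{align}
The hermitian matrix $h$ contains the kinetic energy, the trap and the chemical potential. The continuous sources $j_x$ and $f_x$ are $j_\psi$ and $j_{\psi\psi}$ of \cite{Mieck}, and $V_0\geq0$. The matrices $W_x(t)$ are real symmetric, centred and Gaussian, with
\begin{equation}\label{cov}
\E\,W_x^{\alpha\beta}(t)W_y^{\alpha'\beta'}(s)=\frac{\lambda_n}{n}\,c(t,s)\,\delta_{xy}\big(\delta_{\alpha\alpha'}\delta_{\beta\beta'}+\delta_{\alpha\beta'}\delta_{\beta\alpha'}\big),\qquad
\lambda_n=\frac{\lambda}{1+(2\lambda-1)/n}\;.
\end{equation}
Model I has $c=R_I^2$, and model II has $c=R_{II}^2\,\delta(t-s)$ in the Stratonovich sense. We also admit every covariance $c$ for which $W$ has continuous paths. The proofs are given for continuous paths, which includes model I, and are carried over to model II in section \ref{s45}.

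The real weights satisfy $g_1+g_2+g_3=1$ and $\lambda>0$. For $n=1$ they drop out: the interaction is $V_0\psi^\dagger\psi^\dagger\psi\psi$ and the potential has covariance $c\,\delta_{xy}$, as in \cite{Mieck}. The weights express the familiar freedom of distributing a quartic term over Hubbard-Stratonovich channels. Two choices will matter:
\begin{align}
(g_1,g_2,g_3;\lambda)&=(\tfrac12,\tfrac12,0;\tfrac12)&&\text{original weights},\label{old}\\
(g_1,g_2,g_3;\lambda)&=(2,1,-2;1)&&\text{corrected weights}.\label{new}
\end{align}
Both interactions are repulsive. Indeed $\hat\phi_x^{\dagger2}\hat\phi_x^2\leq\hat\rho_x^2-\hat\rho_x/n$, because the mode $\sqrt n\,\hat\phi_x$ cannot hold more atoms than the site.

Initially each orbital is in the same state $\omega$ of the single orbital lattice, independently of the other orbitals and of $W$. We represent $\omega^{\otimes n}$ by a unit vector $\Omega_0$, using an auxiliary tensor factor if $\omega$ is mixed. We assume, for some $\kappa$ and $\varepsilon>0$ and all $x$,
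\begin{equation}\label{ass}
\sum_{y\neq x}|h_{xy}|,\ |j_x|,\ |f_x|\leq\kappa,\qquad
\omega\big(e^{\varepsilon\psi_x^\dagger\psi_x}\big)\leq2,\qquad
\|c\|:=\sup_{t\leq T}\int_0^T|c(t,s)|\,\dd s<\infty\;.
\end{equation}
The trap $h_{xx}$ is unrestricted. The admissible states include the vacuum used in \cite{Mieck}, as well as coherent states, Mott states and thermal states of the clean ideal gas with bounded densities.

Throughout, $C$ denotes constants which depend only on $T$, $\kappa$, $\varepsilon$, the weights, upper bounds for $V_0$ and $\|c\|$, and the order of the moment or expansion considered. They never depend on $n$ or $\Lambda$.

The unitary time development $U(t,s)$ exists and preserves the vectors for which all moments of the total particle number $\mathcal N$ are finite. To see this, note that the number conserving part of $H$ consists of finite matrices, while the sources are bounded by a multiple of $\mathcal N+1$ and change $\mathcal N$ by at most two. If the sources are cut off at large $\mathcal N$, Gronwall's inequality bounds all moments uniformly in the cutoff, and Duhamel's formula removes the cutoff. All operator identities below are applied to such vectors. We write $\Omega_t=U(t,0)\Omega_0$ and $\la\,\cdot\,\ra=\la\Omega_0,\cdot\;\Omega_0\ra$.

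\subsection{Ensemble averages and mean field equations in model I and II}\label{s22}

Let $\Psi^1=\psi$ and $\Psi^2=\psi^\dagger$ be the Nambu components, and let $\tau=\mathrm{diag}(1,-1)$. In the Heisenberg picture the exact averages are
\begin{equation}\label{obs}
\Phi^{[n]a}_x(t)=\frac1n\sum_\alpha\E\la\Psi^a_{x\alpha}(t)\ra,\qquad
F^{[n]ab}_{xy}(t,s)=\frac1n\sum_\alpha\E\la\Psi^a_{x\alpha}(t)\,\Psi^b_{y\alpha}(s)^\dagger\ra\;.
\end{equation}
The matrix $F^{[n]}$ contains both operator orderings, and hence all contour components of the Green function. It includes the condensate.

The mean field equations involve the corresponding functions $\Phi(t)$ and $F(t,s)=F(s,t)^\dagger$, and a retarded propagator $G(t,s)$, $t\geq s$. The local fields
\begin{equation}\label{sc1}
\phi_x=\Phi^1_x(t),\qquad\rho_x=F^{22}_{xx}(t,t),\qquad m_x=F^{12}_{xx}(t,t)
\end{equation}
determine a self-energy and an effective source,
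\begin{equation}\label{sc2}
\sigma^{11}_x=\sigma^{22}_x=2V_0g_1\rho_x,\qquad
\sigma^{12}_x=(\sigma^{21}_x)^*=f_x+2V_0g_2m_x,\qquad
J^1_x=(J^2_x)^*=j_x+2V_0g_3|\phi_x|^2\phi_x\;.
\end{equation}
Let $S_0(t,s)$ solve $\im\partial_tS_0=\tau(\hat h+\sigma(t))S_0$ with $S_0(s,s)=1$, where $\hat h=\mathrm{diag}(h,h^T)$. A superscript $\dd$ denotes the site diagonal part, $G^\dd_{xy}=\delta_{xy}G_{xx}$. The remaining equations are
\begin{align}
G(t,s)&=S_0(t,s)-\lambda\int_s^t\!\dd r\int_s^r\!\dd r'\,c(r,r')\,S_0(t,r)\,\tau G^\dd(r,r')\tau\,G(r',s),\label{mfG}\\
\Phi(t)&=G(t,0)\,\omega(\Psi)-\im\int_0^t\!\dd r\,G(t,r)\,\tau J(r),\label{mfP}\\
F(t,s)&=G(t,0)\Gamma G(s,0)^\dagger+\Phi(t)\Phi(s)^\dagger
+\lambda\int_0^t\!\dd r\int_0^s\!\dd r'\,c(r,r')\,G(t,r)\,\tau F^\dd(r,r')\tau\,G(s,r')^\dagger,\label{mfF}
\end{align}
with $\Gamma=\omega(\Psi\Psi^\dagger)-\omega(\Psi)\omega(\Psi)^\dagger$. In model II the delta function at the end point of (\ref{mfG}) has weight one half.

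For the weights (\ref{old}) these are the equations of sections 3.2 and 3.3 of \cite{Mieck}. To compare them, let $\Sigma$ be the total self-energy added there to the one-particle operator. Let $\mathcal G$ be the local contour ordered average of $\Psi\Psi^\dagger$, with equal times read in normal order. For a unit time step the saddle point equation of \cite{Mieck} is
\[
(1-\mu_p\delta)\,\Sigma=(1-\mu_p)\,\eta_p\delta\,J_{\psi\psi}-\tfrac{\im}{2}\,c\,\mathcal G,\qquad
\frac1{1-\mu_p}=1+\frac{2\im\eta_pV_0}{R^2}\;.
\]
Here $\delta$ is the Kronecker symbol on the contour, $\eta_p=\pm1$ labels the branch, and $R=R_I$ or $R_{II}$. Solving for $\Sigma$ gives
\begin{equation}
\Sigma=\eta_p\delta\,(J_{\psi\psi}+V_0\,\mathcal G)-\tfrac{\im}{2}\,c\,\mathcal G=\eta_p\delta\,\sigma-\im\lambda\,c\,\mathcal G\;.
\end{equation}
The retarded, condensate and greater components of the Dyson equation with this self-energy are (\ref{mfG}), (\ref{mfP}) and (\ref{mfF}). This comparison only identifies the equations. The proofs use (\ref{sc1})--(\ref{mfF}) and do not rely on a path integral.

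\section{Ensemble average for a prescribed self-energy and solution of the mean field equations}\label{s3}

\subsection{Path expansion of the linear time development}\label{s31}

Let $\sigma$ and $J$ be prescribed non-random continuous functions, bounded by $C$, with the symmetries in (\ref{sc2}) and real $\sigma^{11}$. The quadratic operator
\begin{equation}\label{H0}
H_0(t)=H_1(t)+n\sum_x\Big(\sigma_x^{11}\hat\rho_x+\big(\tfrac12\sigma^{12}_x\hat m_x^\dagger+J_x^1\hat\phi_x^\dagger+\text{h.c.}\big)\Big)
\end{equation}
generates a time development $U_0(t,s)$ with the Heisenberg equation $\im\partial_t\Psi=\tau\big((\hat h+\sigma+W)\Psi+J\Psi^0\big)$. We have introduced a third field component $\Psi^0_{x\alpha}=1$, which makes the equation homogeneous.

A \emph{path} $w$ on $[t,T]$ is a piecewise constant map $r\mapsto(x(r),\theta(r))\in\Lambda\times\{0,1,-1\}$. It defines a unitary $n\times n$ matrix
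\begin{equation}
M_w=\mathcal T\exp\Big(-\im\int_t^T\theta(r)\,W_{x(r)}(r)\,\dd r\Big).
\end{equation}
A \emph{dressed field} $L$ and an \emph{elementary observable} $O$ at time $t$ are
\begin{equation}\label{elem}
L_\alpha=\sum_\beta(M_w)_{\alpha\beta}\,\Psi^a_{x\beta}\quad(a=0,1,2),\qquad\qquad
O=\frac1n\sum_\alpha L_\alpha\tilde L_\alpha\;,
\end{equation}
where $\tilde L$ is a second dressed field. Their labels (paths, sites and components) depend neither on $n$ nor on $W$. The adjoint of an elementary observable is elementary, because complex conjugation of $M_w$ reverses $\theta$. The collective operators (\ref{coll}) are elementary, with $\theta\equiv0$.

We expand the Heisenberg equation in the off-diagonal part of $h$, in $\sigma$ and in $J$. A vertex changes $(x,a)$ and does not act on the orbital. Between two vertices $h_{xx}$ gives a phase, and $W_x$ rotates the orbitals with $\theta=0,1,-1$ for $a=0,1,2$. The moduli of all vertices leaving a given $(x,a)$ add up to at most $C$. Joining the resulting path on $[r,t]$ to $w$, we find
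\begin{equation}\label{flow}
U_0(t,r)^\dagger\,L\,U_0(t,r)=\int\mu(\dd L')\,L',\qquad\int|\mu|(\dd L')\leq e^{C(t-r)}\;.
\end{equation}
Here $\mu$ is a complex measure on the labels of dressed fields at time $r$. It depends on $t$, $r$ and the label of $L$, but not on $n$ or $W$. Elementary observables and their products obey (\ref{flow}) with product measures, which we also call $\mu$.

\subsection{Ensemble average of the path expansion and derivation of the disorder self-energy}\label{s32}

Consider $\E\la O_1\cdots O_k\ra$ for elementary observables at time zero. We expand the $2k$ matrices $M_w$ in powers of $W$ and apply Wick's theorem. For fixed $n$ and $\Lambda$ the exchange of sum and average is justified by the Gaussian tails of $\sup_t\|W_x(t)\|$. Each contraction gives $\lambda_n/n$, a covariance and one of the two index identifications in (\ref{cov}).

We also expand the expectation of the $2k$ fields into cumulants, keeping the operator order within each cumulant. In the state $\omega^{\otimes n}$ a cumulant vanishes unless all its orbital indices agree. It is then a cumulant of $\omega$ and is bounded by $C$, by (\ref{ass}).

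Each term factorizes over clusters of observables which are linked by contractions or cumulants. Consider a cluster $A\subset\{1,\ldots,k\}$ with $N_c$ contractions and $N_v\geq1$ independent orbital indices. Form the graph whose vertices are these indices and which has one edge for each contracted pair of matrix elements. Each observable is a walk in this graph, and linked observables share a vertex. The graph is therefore connected, and $N_v\leq N_c+1$. The entire $n$-dependence of the cluster is
\begin{equation}\label{count}
n^{-|A|}\Big(\frac{\lambda_n}{n}\Big)^{N_c}n^{N_v}=n^{1-|A|}\;\lambda_n^{N_c}\;z^{N_c+1-N_v},\qquad z=\frac1n\;.
\end{equation}
Because of the time ordering, the moduli of the remaining factors of all terms with $N_c$ contractions add up to at most
\begin{equation}\label{abs}
C\,\frac{(2k)^{2N_c}}{(2N_c)!}\,(2N_c-1)!!\;\big(2T\|c\|\big)^{N_c}=C\,\frac{(4k^2T\|c\|)^{N_c}}{N_c!}\;.
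\end{equation}
As a function of $z$, $\lambda_n$ is analytic and bounded in a fixed complex neighbourhood of $[0,1]$. We call a function \emph{regular} if it is analytic and bounded by $C$ there. Relations (\ref{count}) and (\ref{abs}) show that
\begin{equation}\label{cluster}
\E\la O_1\cdots O_k\ra=\sum_\pi\prod_{A\in\pi}n^{1-|A|}\,\gamma_A(1/n)
\end{equation}
with regular $\gamma_A$, where $\pi$ runs over the partitions of $\{1,\ldots,k\}$.

For an elementary observable at time $t$ we define
\begin{equation}\label{ref}
o=\lim_{n\to\infty}\E\la U_0(t,0)^\dagger\,O\,U_0(t,0)\ra,\qquad\delta O=O-o\;.
\end{equation}
By (\ref{flow}) and (\ref{cluster}) the limit exists and $|o|\leq C$. The composition law of $U_0$ gives $o=\int\mu(\dd O')\,o'$, so that (\ref{flow}) also holds for centred observables.

At time zero, centring replaces each one-element factor $\gamma_A(z)$ in (\ref{cluster}) by $\gamma_A(z)-\gamma_A(0)=O(1/n)$. Every block then contributes at most $Cn^{-|A|/2}$. Hence
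\begin{equation}\label{init}
\E\la\delta O_1\cdots\delta O_k\ra\ \text{ is regular in }1/n\ \text{ and bounded by }\ Cn^{-k/2}\;.
\end{equation}

We now identify the limits of (\ref{obs}) for the linear system. Orthogonal invariance makes $\E\,M_w^TM_{w'}$ a multiple of the unit matrix. Only normalized traces therefore occur, multiplied by $\omega(\Psi^a_x\Psi^b_y)$. We use the standard moment formula for the Gaussian orthogonal ensemble \cite{AGZ},
\begin{equation}\label{nc}
\lim_{n\to\infty}\frac1n\,\E\tr\big(W_{x_1}(r_1)\cdots W_{x_{2l}}(r_{2l})\big)
=\sum_{\substack{\text{non-crossing}\\ \text{pairings}}}\ \prod_{\text{pairs }(u,v)}\lambda\,c(r_u,r_v)\,\delta_{x_ux_v}\;.
\end{equation}
By (\ref{flow}) and (\ref{abs}) it may be applied term by term, uniformly in the time arguments.

Let $S$ be the propagator of $\tau(\hat h+\sigma+W)$, and put $G=\lim n^{-1}\E\tr S$, with the trace taken over orbitals. We expand $S$ around $S_0$ with vertices $-\im\tau W$. The latest vertex, at time $r$, is paired with a vertex at some $r'<r$ on the same site. The vertices between them pair among themselves and sum to $G^\dd(r,r')$. The earlier ones sum to $G(r',s)$. This proves (\ref{mfG}), and (\ref{mfP}) follows by variation of constants.

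The function $F(t,s)$ contains two strings of vertices, one from $S$ and one from $S^\dagger$. Pairings which do not connect the strings give the first two terms of (\ref{mfF}). Otherwise the connecting pairs are nested, and there is a latest one, at times $(r,r')$. The vertices later than this pair sum to $G(t,r)$ and $G(s,r')^\dagger$, and the earlier ones sum to $F^\dd(r,r')$. This gives the last term. Thus the limits of the linear system solve (\ref{mfG})--(\ref{mfF}) with the prescribed $\sigma$ and $J$.

\subsection{Convergence of the continued fraction on arbitrary time intervals}\label{s33}

We add a saturation to the iteration of \cite{Mieck}. Define
\begin{equation}
\rho_T=e^{6\kappa T}\Big(1+\max_x\omega(\psi_x^\dagger\psi_x)\Big),\qquad[v]=v\,\min(1,\rho_T/|v|)\quad(v\in\mathbb C)\;.
\end{equation}
Start from $(G_0,\Phi_0,F_0)=0$. In step $\ell\to\ell+1$, form $\sigma$ and $J$ from the saturated values $[\rho_x]$, $[m_x]$, $[\phi_x]$ of step $\ell$. Solve the linear Volterra equation (\ref{mfG}) for $G_{\ell+1}$, with $G_\ell^\dd$ in the kernel. Then evaluate (\ref{mfP}) and (\ref{mfF}) with $G_{\ell+1}$, $\Phi_{\ell+1}$ and $F_\ell^\dd$. The symmetry $F(t,s)=F(s,t)^\dagger$ is preserved.

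We use the largest row sum of moduli as the norm $\|G\|$, and the largest entry as the norms $|\Phi|$ and $|F|$. Then $|GFG'^\dagger|\leq\|G\|\,|F|\,\|G'\|$. The saturation gives $\|S_0(t,s)\|\leq e^{\kappa_1(t-s)}$ with $\kappa_1\leq C$ in every step. For $\kappa_2=\kappa_1+\lambda\|c\|$ we have
\[
e^{\kappa_1(t-s)}+\lambda\|c\|\int_s^te^{\kappa_1(t-r)}e^{\kappa_2(r-s)}\,\dd r=e^{\kappa_2(t-s)}\;.
\]
The right side of (\ref{mfG}) thus preserves the bound $e^{\kappa_2(t-s)}$. By induction every $\|G_\ell(t,s)\|$ obeys it, and $|\Phi_\ell|\leq C$.

For a non-negative function $y$, the symmetry of $c$ gives
\begin{equation}\label{vol}
\int_0^u\!\!\int_0^u|c(r,r')|\;y\big(\max(r,r')\big)\,\dd r\,\dd r'\leq2\|c\|\int_0^uy(r)\,\dd r\;.
\end{equation}
Therefore $y_\ell(u)=\sup_{t,s\leq u}|F_\ell(t,s)|$ satisfies $y_{\ell+1}(u)\leq C+C\int_0^uy_\ell$, and $y_\ell(u)\leq Ce^{Cu}$.

Let $d_\ell(u)$ be the largest norm of the difference between steps $\ell+1$ and $\ell$, for time arguments up to $u$. The saturation is Lipschitz, so $S_0$ changes by at most $C\int_0^ud_{\ell-1}$. Subtracting two successive equations (\ref{mfG}) and applying Gronwall's inequality gives the same bound for the change of $G$. Equations (\ref{mfP}), (\ref{mfF}) and (\ref{vol}) then give it for $\Phi$ and $F$. Consequently
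\begin{equation}\label{picard}
d_\ell(u)\leq C\int_0^ud_{\ell-1}(r)\,\dd r,\qquad d_\ell(T)\leq C\,\frac{(CT)^\ell}{\ell!}\;.
\end{equation}
The iteration converges to a solution of the saturated equations. Applied to two continuous solutions, the same difference estimate proves uniqueness. This holds with or without saturation, and also for prescribed $\sigma$ and $J$.

It remains to show that the saturation is inactive in the limit. By uniqueness and section \ref{s32}, the solution is the limit $n\to\infty$ of the linear system (\ref{H0}) with its own saturated $\sigma$ and $J$. In that system $W$ conserves $\hat\rho_x$, and
\begin{equation}
\frac{\dd}{\dd t}\la\hat\rho_x\ra=2\operatorname{Im}\Big\la\sum_{y\neq x}\frac{h_{xy}}n\sum_\alpha\psi^\dagger_{x\alpha}\psi_{y\alpha}+\sigma_x^{12}\hat m_x^\dagger+J^1_x\hat\phi_x^\dagger\Big\ra\;.
\end{equation}
We integrate, average and let $n\to\infty$. The terms containing $V_0$ drop out, because $[m_x]m_x^*$ and $[\phi_x]\phi_x^*$ are real. By the Cauchy-Schwarz inequality, $|F^{22}_{xy}(t,t)|$, $|m_x|$ and $|\phi_x|$ are at most $y(t)=1+\max_x\rho_x(t)$. Hence $y(t)\leq y(0)+6\kappa\int_0^ty$, which gives $y\leq\rho_T$.

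\begin{theorem}\label{t1}
Under (\ref{ass}), for all $T$, $V_0$ and weights, the equations (\ref{sc1})--(\ref{mfF}) have exactly one continuous solution. It satisfies $\rho_x,|m_x|,|\phi_x|\leq\rho_T$. Step $\ell$ of the saturated continued fraction differs from it by at most $C^{\ell+1}/\ell!$, uniformly in the sites and times.
\end{theorem}

\section{Determination of the observables of the interacting system}\label{s4}

\subsection{Bounds for the local densities in every realization of the disorder}\label{s41}

Put $\nu_x=1+\hat\rho_x$. We write $P$ for a product of non-negative powers of the commuting operators $\nu_x$, and $\deg P$ for the sum of the exponents. In this subsection degrees may be as large as $p_0n$, with a fixed $p_0$ on which the constants may depend.

A \emph{bilinear} is an operator
\[
B=\frac1n\sum_{\alpha,\beta}M_{\alpha\beta}\,\Psi^a_{x\alpha}\Psi^b_{y\beta},\qquad a,b\in\{0,1,2\},
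\]
where $M$ has operator norm at most one. Elementary observables are bilinears. By the canonical commutation relations,
\begin{equation}\label{comm}
n\,[B,B']\ \text{ is a sum of at most four bilinears.}
\end{equation}
Since $\sum_\alpha\|\Psi^a_{x\alpha}\chi\|^2\leq n\|\nu_x^{1/2}\chi\|^2$, we have $|\la\chi',B\chi\ra|\leq\|\nu_x^{1/2}\chi'\|\,\|\nu_y^{1/2}\chi\|$. A bilinear shifts the occupation numbers of the sites by a fixed amount, at most two in total. It thus maps different joint eigenspaces of the $\nu_x$ to orthogonal ones, and it changes $P$ by a factor of at most $(1+2/n)^{p_0n}\leq C$. Applying the last inequality on each eigenspace gives
\begin{equation}\label{bil}
\|PB\chi\|\leq C\,\|P\,(\nu_x\nu_y)^{1/2}\chi\|\;.
\end{equation}

Let $\chi_t$ solve the Schr\"odinger equation for $H$, possibly with an auxiliary tensor factor. The trap, the disorder and the interaction commute with $\nu_x$. The terms of $H$ which do not commute with it are multiples of $nB$, with coefficients whose moduli add up to at most $C$. For $1\leq p\leq p_0n$, the commutator $[\nu_x^{2p},nB]$ equals $B$ multiplied on the left by a function of $\nu_x$ of modulus at most $Cp\,\nu_x^{2p-1}$. Relation (\ref{bil}) and H\"older's inequality give
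\[
\Big|\frac{\dd}{\dd t}\|\nu_x^p\chi_t\|^2\Big|\leq Cp\,\|\nu_x^p\chi_t\|\,\max_y\|\nu_x^{p-1/2}\nu_y^{1/2}\chi_t\|\leq Cp\,\max_y\|\nu_y^p\chi_t\|^2\;.
\]
Therefore
\begin{equation}\label{prop}
\max_x\|\nu_x^p\chi_t\|\leq e^{Cp|t-s|}\,\max_x\|\nu_x^p\chi_s\|\;.
\end{equation}
Initially $\la e^{\varepsilon n\nu_x}\ra\leq(2e^\varepsilon)^n$. The inequality $v^{2p}\leq(2p/\varepsilon n)^{2p}e^{\varepsilon nv}$ then yields $\|\nu_x^p\Omega_0\|\leq C^p$ for $p=p_0n$. With (\ref{prop}) and H\"older's inequality we obtain
\begin{equation}\label{mom}
\|P\,\Omega_t\|\leq C^{\deg P}\qquad(\deg P\leq p_0n)\;.
\end{equation}

This allows us to treat the densities as bounded operators, up to an exponentially small error. Let $P$ have a fixed degree, and let $X$ be a product of a fixed number of centred elementary observables. By (\ref{bil}) and (\ref{mom}), $\|P^{n+1}X\Omega_t\|\leq C_1^n$ for some $C_1\leq C$. Since $P\leq2C_1+(2C_1)^{-n}P^{n+1}$, it follows that
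\begin{equation}\label{cut}
\|PX\Omega_t\|\leq C\,\|X\Omega_t\|+2^{-n}\;.
\end{equation}
None of these bounds depends on the realization of $W$.

\subsection{Fluctuations around the mean field solution}\label{s42}

From now on $\sigma$ and $J$ in $H_0$ are those of the solution in Theorem \ref{t1}. Let $q$ stand for any of the collective operators (\ref{coll}) or their adjoints. By section \ref{s3}, their reference values (\ref{ref}) are the mean fields (\ref{sc1}) and their conjugates. The choice (\ref{sc2}) therefore cancels the terms of order $n$ which are linear in $\delta q$. Up to a multiple of the identity,
\begin{equation}
K=H-H_0=V_0\sum_x\Big(n\big(g_1\,\delta\hat\rho_x^{\,2}+g_2\,\delta\hat m_x^\dagger\,\delta\hat m_x+g_3\,\mathcal R_x\big)-g_1\hat\rho_x\Big).
\end{equation}
Here $\mathcal R_x$ consists of the terms of degree two, three and four in $\delta\hat\phi_x^\dagger$, $\delta\hat\phi_x$ of $(\phi_x^*+\delta\hat\phi_x^\dagger)^2(\phi_x+\delta\hat\phi_x)^2$.

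The operation $n[q,\cdot\,]$ changes only the component $a$ of a field $\Psi^a_{x\alpha}$, and it vanishes unless $q$ belongs to the site $x$. It thus maps a dressed field to a sum of at most two dressed fields with the same path, with coefficients $\pm1$. By the Leibniz rule,
\begin{equation}\label{key}
\im[K,O]=\sum\beta\;\delta q\cdots\delta q\;O'\;\delta q\cdots\delta q+\frac1n\sum\beta\;O'\;.
\end{equation}
The $O'$ are elementary, and each term of the first sum contains between one and three factors $\delta q$ in total. At most two sites contribute, so the number of terms is bounded. The coefficients $\beta$ are bounded by $C$ and depend neither on $n$ nor on $W$. The same formula holds with $L_\alpha$, $L'_\alpha$ in place of $O$, $O'$.

Let $X=\delta O_1\cdots\delta O_k$ be a product at time $t$, and put $X(r)=U_0(t,r)^\dagger XU_0(t,r)$. Differentiating $U(t,r)X(r)\chi_r$ with respect to $r$ gives
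\begin{equation}\label{duh}
X\chi_t=U(t,s)X(s)\chi_s+\int_s^tU(t,r)\;\im[K(r),X(r)]\;\chi_r\,\dd r\;.
\end{equation}
By (\ref{flow}), $X(r)$ is a superposition of products of $k$ centred observables at time $r$, with total weight at most $C$. Define $D_0=1$ and
\[
D_k(t)=\sup\big(\E\|\delta O_1\cdots\delta O_k\,\Omega_r\|^2\big)^{1/2}\;.
\]
The supremum runs over $r\leq t$ and all elementary observables at time $r$. It is finite by (\ref{bil}) and (\ref{mom}). Relation (\ref{init}) for $2k$ factors gives $D_k(0)\leq Cn^{-k/2}$.

We insert (\ref{key}) into (\ref{duh}) with $\chi=\Omega$ and $s=0$. A term from the first sum contains $k-1$ of the original centred factors and at least one $\delta q$. We keep these $k$ factors and write every other factor as a bilinear plus a bounded number. We then move the bilinears to the left. By (\ref{comm}), each commutator with a kept factor removes that factor, produces new bilinears and gains $1/n$. Once all bilinears stand on the left, (\ref{bil}) and (\ref{cut}) remove them. The second sum in (\ref{key}) is treated in the same way, starting with $k-1$ centred factors and one factor $1/n$. The result is
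\begin{equation}
D_k(t)\leq Cn^{-k/2}+C\int_0^t\Big(\sum_{l=0}^kn^{-l}D_{k-l}(r)+2^{-n}\Big)\dd r\;.
\end{equation}
Induction on $k$ and Gronwall's inequality give
\begin{equation}\label{conc}
D_k(T)\leq C\,n^{-k/2}\qquad\text{for every }k\;.
\end{equation}

\subsection{Expansion of the condensate wavefunction and the Green functions to all orders}\label{s43}

We first consider equal times. Put $Y_0=1$ and
\[
Y_k(t;O_1,\ldots,O_k)=\E\la\Omega_t,\delta O_1\cdots\delta O_k\,\Omega_t\ra\;.
\]
Take the scalar product of (\ref{duh}) with $\Omega_t$, average, insert (\ref{flow}) and (\ref{key}), and write $O'=\delta O'+o'$. This gives an exact linear hierarchy, in which $Y_k$ is coupled to $Y_{k-1},\ldots,Y_{k+3}$ at earlier times.

Fix $N$. By (\ref{conc}), the moments with $k\geq2N+2$ which occur are $O(n^{-N-1})$. The vector $Y=(Y_0,\ldots,Y_{2N+1})$ therefore satisfies
\begin{equation}\label{hier}
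Y=Y^{\rm in}(z)+(\mathcal A_0+z\mathcal A_1)\,Y+O(n^{-N-1}),\qquad z=1/n\;.
\end{equation}
This is an equation in the space of bounded measurable functions of the time and the labels, with the supremum norm. The term $Y^{\rm in}$ consists of the averages $\E\la X(0)\ra$ and is regular by (\ref{init}). The operators $\mathcal A_0$ and $\mathcal A_1$ come from the two sums in (\ref{key}). They are built from $\mu$, $\beta$ and $o'$, so they do not depend on $n$. Both obey
\[
|(\mathcal AY)(t)|\leq C\int_0^t\sup_{r'\leq r}|Y(r')|\,\dd r\;.
\]
The $l$-th power of $\mathcal A_0+z\mathcal A_1$ thus has norm at most $(C(1+|z|)T)^l/l!$. The Neumann series is entire in $z$, and
\begin{equation}\label{res}
Y=(1-\mathcal A_0-z\mathcal A_1)^{-1}\,Y^{\rm in}(z)+O(n^{-N-1})\;.
\end{equation}
The first term is regular. Taylor's theorem gives $Y=\sum_{l\leq N}n^{-l}Y^{(l)}+O(n^{-N-1})$. Here $Y^{(0)}=(1,0,\ldots,0)$ by (\ref{conc}), and the corrections follow recursively from
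\begin{equation}\label{rec}
Y^{(l)}=(1-\mathcal A_0)^{-1}\Big(\frac1{l!}\,\partial_z^lY^{\rm in}(0)+\mathcal A_1Y^{(l-1)}\Big).
\end{equation}
They do not depend on $N$, because asymptotic coefficients are unique. This settles $\Phi^{[n]}$ and all equal-time moments.

For two times $t\geq s$ we fix $s$, $y$ and $b$, put $\chi_{\alpha,t}=U(t,s)\Psi^b_{y\alpha}\Omega_s$, and define
\[
Z_k(t;O_1,\ldots,O_k;L)=\frac1n\sum_\alpha\E\la\Omega_t,\delta O_1\cdots\delta O_k\,L_\alpha\,\chi_{\alpha,t}\ra\;.
\]
The argument which led to (\ref{bil}) gives
\[
\Big\|\frac1n\sum_\alpha L_\alpha\chi_{\alpha,t}\Big\|^2\leq\frac Cn\sum_\alpha\|\nu_x^{1/2}\chi_{\alpha,t}\|^2\leq C\;.
\]
In the last step we applied (\ref{prop}) with $p=1$ to the column $n^{-1/2}(\chi_{\alpha,t})_\alpha$, and then (\ref{mom}) at time $s$. Letting the centred factors act on the left vector, we obtain $|Z_k|\leq Cn^{-k/2}$ from (\ref{conc}).

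Formula (\ref{duh}) also holds for $XL_\alpha$ and $\chi_{\alpha,t}$. In the terms from $[K,L_\alpha]$ we move $L'_\alpha$ to the right of all factors $\delta q$. Each commutator gives $1/n$ times further dressed fields. Hence $(Z_0,\ldots,Z_{2N+1})$ obeys an equation of the form (\ref{hier}) on $[s,T]$, with a Volterra operator which is a polynomial in $z$. Its initial data are
\[
Z_k(s;O_1,\ldots,O_k;L)=Y_{k+1}(s;O_1,\ldots,O_k,O_L)+o_L\,Y_k(s;O_1,\ldots,O_k),\qquad O_L=\frac1n\sum_\alpha L_\alpha\Psi^b_{y\alpha}\;.
\]
These have just been expanded. The Neumann series therefore expands $Z_0$ to order $N$, uniformly in $s$.

In the equation for $Z_0$, each term under the time integral contains a factor $\delta q$ or a factor $1/n$. Thus $Z_0(t;L)=\int\mu(\dd L')\,o_{L'}+O(n^{-1/2})$. By (\ref{flow}) and (\ref{ref}), this integral is the limit of the two-time function of the linear system. For $L=\Psi^a_x$ it is a component of the mean field solution $F(t,s)$. The case $t<s$ follows by hermitian conjugation.

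\begin{theorem}\label{t2}
Assume (\ref{ass}), and let $(G,\Phi,F)$ be the solution of Theorem \ref{t1}. There are functions $\Phi^{(l)}$ and $F^{(l)}$, independent of $n$ and bounded by $C$, such that for all $N\geq0$, $n\geq1$ and $t,s\in[0,T]$
\begin{equation}\label{thm}
\Big|\Phi^{[n]}(t)-\Phi(t)-\sum_{l=1}^N\frac{\Phi^{(l)}(t)}{n^l}\Big|+
\Big|F^{[n]}(t,s)-F(t,s)-\sum_{l=1}^N\frac{F^{(l)}(t,s)}{n^l}\Big|\leq\frac{C}{n^{N+1}}\;.
\end{equation}
The density is self-averaging: $\E\|(\hat\rho_x-\rho_x(t))^k\Omega_t\|^2\leq Cn^{-k}$ for every $k$, and likewise for $\hat m_x$ and $\hat\phi_x$. The constants do not depend on $\Lambda$ or on the trap.
\end{theorem}

In the linear system $[\Psi(t),\Psi(s)^\dagger]=S(t,s)\tau$. The theorem therefore also shows that the exact averaged commutator per orbital tends to $G(t,s)\tau$.

The rate $1/n$ for $N=0$ cannot be improved, whatever the weights. Take model I on one site with $h=j=f=V_0=0$ and $\phi(0)\neq0$. The exact condensate wavefunction is $\phi(0)\,n^{-1}\E\tr e^{-\im tW}$, which is analytic in $t$ and $1/n$ by section \ref{s32}. Wick's theorem gives
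\[
\frac1n\E\tr W^2=\lambda_nR_I^2\Big(1+\frac1n\Big),\qquad
\frac1n\E\tr W^4=\lambda_n^2R_I^4\Big(2+\frac5n+\frac5{n^2}\Big).
\]
The first moment has the $1/n$ coefficient $2\lambda(1-\lambda)R_I^2$. For $\lambda=1$ the second has the coefficient $R_I^4$. So $\Phi^{(1)}$ does not vanish identically.

\subsection{Choice of the weights for a single orbital}\label{s44}

All weights describe the same system at $n=1$, but they lead to different mean field equations. We compare these with the exact single orbital dynamics. Let $\omega$ be Gaussian, that is, quasi-free with an arbitrary mean. The vacuum is an example. Let $\zeta=V_0+\|c\|\leq1$.

Denote by $\Psi^W(t)$ and $S^W$ the Heisenberg field and its propagator for $V_0=0$. The exact field obeys
\begin{equation}\label{cubic}
\Psi(t)=\Psi^W(t)-\im V_0\int_0^tS^W(t,r)\,\tau\,Q(r)\,\dd r,\qquad Q_x=2\big(\psi_x^\dagger\psi_x\psi_x,\ \psi_x^\dagger\psi_x^\dagger\psi_x\big)^T\;.
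\end{equation}
We insert this into (\ref{obs}), and once more into $Q$. By (\ref{flow}), the terms of order $V_0^2$ and higher are superpositions, with total weight at most $CV_0^2$, of expectations of products of boundedly many Heisenberg fields. For $n=1$ a field is itself a bilinear. Alternate use of (\ref{bil}) and (\ref{prop}) thus bounds these expectations by $C$ in every realization.

In the terms of order zero and one in $V_0$, the disorder enters through boundedly many matrices $M_w$. For $n=1$ their product is a phase $e^{\im\xi}$, where $\xi$ is centred Gaussian with $\E\xi^2\leq C\|c\|$. Its average is $1-\frac12\E\xi^2+O(\|c\|^2)$. Up to an error $C\zeta^2$, the exact functions therefore consist of three parts:
\begin{enumerate}
\item[(a)] the free functions, with $V_0=0$ and $W=0$;
\item[(b)] the terms with one disorder contraction and $V_0=0$;
\item[(c)] the terms with one insertion of $V_0Q$ and $W=0$.
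\end{enumerate}

The mean field solution is given by the absolutely convergent series of section \ref{s32}. Since $\rho_T$ does not depend on $V_0$ or $c$, the fields $\sigma$ and $J$ differ by $O(V_0)$ from their values at $V_0=0$. The series then shows that $\rho$, $m$ and $\phi$ differ by $O(\zeta)$ from their free values. Up to $C\zeta^2$, the solution is thus the sum of (a), of $\lambda$ times (b), and of (c) with the replacement
\[
Q^1\to2\big(g_1\rho\,\psi+g_2m\,\psi^\dagger+g_3|\phi|^2\phi\big)
\]
and its adjoint for $Q^2$. Here $\rho$, $m$ and $\phi$ take their free values.

The free state is Gaussian. By Wick's theorem, the replacement
\[
\psi^\dagger\psi\psi\to2\rho\,\psi+m\,\psi^\dagger-2|\phi|^2\phi
\]
is exact in an expectation with at most one further field, on either side. The two expansions therefore agree for the weights (\ref{new}).

Conversely, take one site with $h=j=f=0$. The free fields are constant, and the two expansions give
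\begin{align}
\Phi^{[1]1}(t)-\Phi^1(t)={}&-2\im V_0t\,\Big((2-g_1)\rho\phi+(1-g_2)m\phi^*-(2+g_3)|\phi|^2\phi\Big)\nonumber\\
&-\frac{1-\lambda}2\,\phi\int_0^t\!\!\int_0^tc(r,r')\,\dd r\,\dd r'+O(\zeta^2),\label{err}
\end{align}
with initial values on the right. The values $(\rho,m,\phi)$ of Gaussian states contain an open set. The first order terms thus vanish identically only for (\ref{new}).

\begin{theorem}\label{t3}
Let $n=1$, let $\omega$ be Gaussian, and assume (\ref{ass}) and $V_0+\|c\|\leq1$. With the corrected weights (\ref{new}),
\[
|\Phi^{[1]}(t)-\Phi(t)|+|F^{[1]}(t,s)-F(t,s)|\leq C\,(V_0+\|c\|)^2
\]
for $t,s\in[0,T]$, uniformly in $\Lambda$. For every other choice of weights, including the original one (\ref{old}), this estimate fails already on a single site.
\end{theorem}

The original equations thus keep one quarter of the energy shift due to non-condensed atoms, one half of their pairing field and one half of the Born term. The corrected equations combine the Hartree-Fock-Bogoliubov equations, whose coefficients are well known for clean systems \cite{BBCFS}, with the full self-consistent Born term in Nambu space.

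\subsection{Passage to the white-noise disorder of model II}\label{s45}

We convolve the white noise with a non-negative smooth mollifier of width $\Delta$. Its covariance $c_\Delta$ is $R_{II}^2$ times an even approximate delta function. Hence $\|c_\Delta\|\leq R_{II}^2$, and all bounds above are uniform in $\Delta$.

Fix $n$ and $\Lambda$. Let $u_x(t)$ be the unitary matrices with $\im\partial_tu_x=W_xu_x$ and $u_x(0)=1$. By the Wong-Zakai theorem for mollified noise \cite[Ch.~VI, \S7]{IW}, they converge for $\Delta\to0$ to the solution of the Stratonovich equation, in probability and uniformly on $[0,T]$.

In the interaction picture $\psi_x\to u_x(t)\psi_x$ the noise disappears from $H$. What remains is a polynomial in the fields, with coefficients which are polynomials in the entries of $u$ and $u^*$. This defines the dynamics for every continuous unitary path $u$, and in particular for model II. The moments of $\mathcal N$ are bounded uniformly in $u$. By Duhamel's formula the correlation functions are therefore bounded Lipschitz functions of $u$ in the supremum norm. Their averages converge uniformly in the times as $\Delta\to0$.

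Now compare (\ref{thm}) for two widths, let both tend to zero, and then let $n\to\infty$. The case $N=0$ shows that $\Phi$, $F$ and the commutator $G\tau$ converge uniformly. Induction on $N$ gives the same for all coefficients. The limits solve (\ref{sc1})--(\ref{mfF}) for model II, where the weight one half in (\ref{mfG}) comes from the evenness of $c_\Delta$. They inherit the bound $\rho_T$, the estimates of Theorems \ref{t2} and \ref{t3}, and (\ref{err}). Finally, the proofs of (\ref{picard}) and of uniqueness use only $\|c\|$ and apply directly to the delta function. Theorems \ref{t1}--\ref{t3} therefore hold in model II.

\section{Summary and conclusion}\label{s5}

The saddle point equations of \cite{Mieck} are the exact limit of an interacting, disordered many-body system whose single orbital member is the original lattice model. They have a unique global solution, which the saturated continued fraction reaches at a factorial rate. The condensate wavefunction and the two-time Green functions deviate from this solution by $O(1/n)$. All further orders are controlled uniformly in the volume and follow from linear Volterra equations such as (\ref{rec}). The same statements hold for the corrected weights (\ref{new}). These are the only weights which are accurate to first order for a single orbital, and they should be preferred for a weakly coupled one-component gas.

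The results have definite limits. The expansion is asymptotic, and we do not claim that it converges at $n=1$; our accuracy statement for that case is Theorem \ref{t3}. The constants grow rapidly with $T$ and depend on the lattice spacing through $\kappa$. Neither the continuum limit nor localization at long times and fixed $n$ is covered. The initial state has to be independent of the disorder, which excludes the Gibbs state of the disordered system itself.

\end{document}
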